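\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}

\title[Harnack inequality in balanced environments]{A short proof of the elliptic Harnack inequality in balanced random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harnack inequality of Berger, Cohen, Deuschel and Guo for non-elliptic balanced i.i.d.\ environments, including the optimal constant and the stretched exponential tail of the minimal radius. The proof renormalizes the Harnack constant itself. Its only input from the theory of random environments is the quenched central limit theorem.
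\end{abstract}

\maketitle

\section{Introduction}

An \emph{environment} $\omega$ assigns to each site $x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on $\{\pm e_1,\dots,\pm e_d\}$. The random walk $(X_n)$ in $\omega$ jumps from $x$ to $x+e$ with probability $\omega(x,e)$, so its generator is
\[
L_\omega f(x)=\sum_e\omega(x,e)\,[f(x+e)-f(x)].
\]
We write $P^x_\omega$ and $E^x_\omega$ for the law and expectation of the walk started at $x$. The environment is random, with law $P$ and expectation $E$.

\begin{assumption}\label{ass}
The vectors $\omega(x,\cdot)$ are i.i.d. They are \emph{balanced}, that is, $\omega(x,e)=\omega(x,-e)$ almost surely. They are \emph{genuinely $d$-dimensional}, that is,
\[
p:=\min_{1\le i\le d}E[2\omega(0,e_i)]>0 .
\]
\end{assumption}

This assumption is in force throughout. It allows transition probabilities to be arbitrarily small or zero.

\begin{example}\label{ex}
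Each site independently picks a uniformly random coordinate axis, and gives probability $1/2$ to each of the two steps along that axis.
\end{example}

Let $B_r(x)$ be the open Euclidean ball, and $B_r=B_r(0)$. Maxima and minima of lattice functions over a subset of $\R^d$ are taken over its sites.

\begin{definition}\label{def:harm}
For a bounded set $U\subset\R^d$, let $U^\circ$ be the set of sites that lie in $U$ together with all their neighbors, and let $\tau_U=\min\{n\ge0:X_n\notin U^\circ\}$. A function $f:U\cap\Z^d\to\R$ is \emph{$\omega$-harmonic on $U$} if $L_\omega f=0$ on $U^\circ$.
\end{definition}

\subsection{Main results}
The limiting operator comes from the following consequence of the invariance principle of Berger and Deuschel.

\begin{theorem}[{\cite[Theorem 1.1]{BD14}}]\label{thm:clt}
There is a deterministic positive definite matrix $\Sigma$ such that, for $P$-almost every $\omega$, the law of $X_n/\sqrt n$ under $P^0_\omega$ converges to the centered Gaussian law with covariance $\Sigma$.
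\end{theorem}

Put $\LL\phi=\tr(\Sigma D^2\phi)$. For $\rho>1$, let $H(\rho)$ be the classical Harnack constant: the least number such that $\sup_{B_1}h\le H(\rho)\inf_{B_1}h$ for every non-negative solution of $\LL h=0$ in $B_\rho$.

We say that a statement depending on $R$ holds \emph{with overwhelming probability} (w.o.p.) if there is $c>0$ such that, for all large $R$, it holds outside an event of probability at most $\exp(-cR^{1/10})$. We first prove a homogenization estimate. In it, $\|\phi\|$ is the supremum over $B_\rho$ of the absolute values of all second and third partial derivatives of $\phi$.

\begin{theorem}\label{thm:hom}
Let $U$ be the ball $B_\rho$ or an annulus $B_\rho\setminus\overline{B_{\rho'}}$, and let $\epsilon>0$. Then w.o.p., for every $\phi\in C^3(B_\rho)$ with $\LL\phi\ge0$ on $U$ and every site $x\in RU$,
\[
\phi(x/R)\le E^x_\omega\big[\phi(X_{\tau_{RU}}/R)\big]+\epsilon\|\phi\| .
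\]
\end{theorem}

For $U=B_1$ and $\LL\phi=0$, applying this to $\pm\phi$ gives \cite[Theorem 1.4]{BCDG}. Our goal is the main theorem of that paper, \cite[Theorem 1.6]{BCDG}. (Numbering and descriptions of \cite{BCDG} refer to the arXiv version of July 2018.)

\begin{theorem}\label{thm:harnack}
For every $\epsilon>0$ there is an almost surely finite random variable $R_0$ such that, for every $R>R_0$ and every non-negative $f$ that is $\omega$-harmonic on $B_{2R}$,
\[
\max_{B_R}f\le(1+\epsilon)H(2)\min_{B_R}f .
\]
Moreover, there are $\beta,\gamma>0$, with $\beta$ independent of $\epsilon$, such that $P(R_0>M)<\exp(-\gamma M^\beta)$ for all sufficiently large $M$.
\end{theorem}

\begin{remark}
The tail bound is written in \cite{BCDG} for every $M$, but it has to be read as a bound for large $M$. In Example~\ref{ex} with $d=2$ and $R=1.1$, the set $B_{2R}^\circ$ is $\{0,\pm e_1,\pm e_2\}$. If the axis at $0$ is horizontal, the laws of $X_{\tau_{B_{2R}}}$ from $0$ and from $e_2$ always have different supports, and the vertical case is symmetric. So $R_0\ge1.1$ almost surely, whatever the constant.
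\end{remark}

Harnack inequalities for uniformly elliptic balanced walks are due to Kuo and Trudinger \cite{KT} and Lawler \cite{Law}. Barlow \cite{Bar} treated percolation clusters, which are degenerate but reversible. The proof of Theorem~\ref{thm:harnack} in \cite{BCDG} has three stages after homogenization. It analyzes the sink of the directed graph of allowed steps, separately for $d=2$ and $d\ge3$. It then obtains an oscillation inequality from a multiscale coupling of two walks. Finally it runs an iteration in the manner of Fabes and Stroock \cite{FS}. Berger and Criens \cite{BC} follow this scheme for parabolic equations, and Huang and Ma \cite{HM} use a related coupling for degenerate diffusions. The proof below needs no sink, coupling or Fabes--Stroock iteration, and it is the same in all dimensions.

Several ideas are borrowed. Section~\ref{sec:hom} follows the plan of \cite[Section 2]{BCDG}. It uses the Alexandrov--Bakelman--Pucci argument of \cite{KT}, applied as in \cite{BD14} to a walk stopped after it has had a chance to use every axis. Exploring a cluster through successive fresh layers goes back to Chayes, Chayes and Newman \cite{CCN} and also appears in \cite[Section 3]{BCDG}. Exit laws are compared piece by piece on a sphere in \cite[Section 5]{BCDG}. Subtracting the minimum in Lemma~\ref{lem:concentric} is the classical step in Moser's work \cite{Mos}, and squaring a failure probability is standard in percolation. What appears to be new is the recursion of Section~\ref{sec:ren}, together with the way it is started in Section~\ref{sec:perc}.

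\subsection{Structure of the paper}
Think of the best $\eta$ in the inequality $\min f\ge\eta\max f$ as the \emph{ratio} of a ball. The proof rests on three observations.
\begin{enumerate}
\item Two concentric balls of ratio $\eta$ give the smaller one the ratio $2\eta-\eta^2$.
\item If the small balls along one sphere have ratio $\eta$, then by homogenization a large ball deep inside that sphere has ratio at least $\frac9{10}\eta$.
\item Since one sphere is enough, we may try two independent ones. This squares the probability of failure.
\end{enumerate}
Thus any positive ratio, however small, grows to $1/2$ as the scale increases, while the failure probability collapses. From percolation we need only that the ratio is positive with probability tending to one.

Section~\ref{sec:hom} proves Theorem~\ref{thm:hom}, and Section~\ref{sec:perc} proves the positivity statement. Section~\ref{sec:ren} carries out the recursion. In Section~\ref{sec:final}, one more use of (1) and (2) gives the optimal constant.

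\subsection{Input from \cite{BD14} and standard facts}
Constants $c,C>0$ may change from line to line and never depend on $R$ or $\omega$.

By balance, $X_n$ and $|X_n-x|^2-n$ are $P^x_\omega$-martingales. So exit times of bounded sets have finite mean, and $f(x)=E^x_\omega f(X_{\tau_U})$ whenever $f$ is $\omega$-harmonic on $U$. Also $E^x_\omega|X_n-x|^4\le Cn^2$. Hence Theorem~\ref{thm:clt} gives
\begin{equation}\label{eq:cov}
M_n(x):=\tfrac1nE^x_\omega\big[(X_n-x)(X_n-x)^T\big]\longrightarrow\Sigma\qquad P\text{-almost surely}.
\end{equation}
This is all that we use from \cite{BD14}.

The function $H$ is non-increasing, and
\begin{equation}\label{eq:H}
\lim_{\rho\uparrow2}H(\rho)=H(2),\qquad\lim_{\rho\to\infty}H(\rho)=1 .
\end{equation}
Indeed, take almost extremal solutions normalized by $h(0)=1$. By Harnack's compactness theorem, a subsequence converges uniformly on $B_1$ to a positive solution in $B_2$, respectively in $\R^d$. In the second case the limit is constant by Liouville's theorem.

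Finally, we use the bounded differences inequality \cite{McD}. If $Z$ is a function of $N$ independent variables, and changing any one of them changes $Z$ by at most $a$, then $P(Z\ge EZ+t)\le\exp(-2t^2/(Na^2))$ for $t>0$.

\section{Quantitative homogenization}\label{sec:hom}

In this section we prove Theorem~\ref{thm:hom} and deduce an estimate on exit laws.

Let $\sigma_k=\min\{n:|X_n-X_0|\ge k\}$. Let $\ell(x)$ be the least integer $k\ge1$ such that, for every $i$,
\[
P^x_\omega\big(\text{one of the first $\sigma_k$ steps is $\pm e_i$}\big)\ge1/2 .
\]
The event $\{\ell(x)=k\}$ depends only on the environment in $B_k(x)$. The radius $\ell(x)$ is our substitute for ellipticity.

\begin{lemma}\label{lem:ell}
We have $P(\ell(x)>k)\le2d(1-p)^k$. Moreover, with $\ell=\ell(x)$ and $Y=X_{\sigma_\ell}-x$,
\begin{equation}\label{eq:Y}
E^x_\omega Y=0,\qquad E^x_\omega\sigma_\ell\le4\ell^2,\qquad E^x_\omega|\xi\cdot Y|\ge\frac{|\xi|}{4\ell}\quad\text{for all }\xi\in\R^d .
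\end{equation}
\end{lemma}

\begin{proof}
Average over the environment. When the walk is at a site for the first time, the environment there is independent of the past. So the next step is $\pm e_i$ with conditional probability at least $p$. The first $\sigma_k$ steps start from at least $k$ distinct sites. Hence the averaged probability that none of them is $\pm e_i$ is at most $(1-p)^k$. Markov's inequality and a union bound over $i$ give the first claim.

Since $|Y|\le2\ell$, optional stopping gives $E^x_\omega Y=0$ and $E^x_\omega\sigma_\ell=E^x_\omega|Y|^2\le4\ell^2$. By orthogonality of martingale increments,
\[
2\ell|\xi|\,E^x_\omega|\xi\cdot Y|\ge E^x_\omega(\xi\cdot Y)^2=\sum_i\xi_i^2\,E^x_\omega\big[\text{number of steps $\pm e_i$ up to time }\sigma_\ell\big]\ge\frac{|\xi|^2}2 .\qedhere
\]
\end{proof}

Fix $U$ and $\epsilon$ as in Theorem~\ref{thm:hom}, and an integer $n\ge1$. Call a site $x\in RU$ \emph{good} if $B_{n+1}(x)\subset RU$ and $\|M_n(x)-\Sigma\|_1\le\epsilon$, where $\|\cdot\|_1$ is the sum of the absolute values of the entries. Call the other sites of $RU$ \emph{bad}, and set
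\[
S=R^{-d}\sum_{x\text{ bad}}\ell(x)^{3d}.
\]

\begin{lemma}\label{lem:bad}
One can choose $n$ so that w.o.p.\ $\max_{RU}\ell\le R^{1/10}$ and $S\le\epsilon^d$.
\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $R$ be large, and work on the event of Lemma~\ref{lem:bad}. By homogeneity we may assume $\|\phi\|\le1$. Write $\tau=\tau_{RU}$. On the sites of $RU$ define
\[
\psi(x)=\phi(x/R)+\epsilon|x/R|^2,\qquad w(x)=\psi(x)-E^x_\omega\psi(X_\tau).
\]
Then $\psi-w$ is $\omega$-harmonic on $RU$, and $w$ vanishes outside $(RU)^\circ$. Let $v=\max(w,0)$, extended by zero to $\Z^d$, and let $m=\max v$. Since
\[
\phi(x/R)-E^x_\omega\phi(X_\tau/R)\le m+\epsilon\rho^2
\]
and $\epsilon$ is arbitrary, it suffices to prove $m\le96\rho\epsilon$.

At a site where $v>0$ we have $L_\omega v\ge L_\omega w=L_\omega\psi\ge-R^{-2}$, by balance and Taylor's formula. At a site where $v=0$ we have $L_\omega v\ge0$. Thus
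\begin{equation}\label{eq:Lv}
L_\omega v\ge-R^{-2}\qquad\text{on }\Z^d .
\end{equation}
For each site $x$ with $v(x)>0$, consider the set of supporting slopes
\[
I(x)=\{q\in\R^d:\ v(y)\le v(x)+q\cdot(y-x)\text{ for all sites }y\in B_{2\rho R}\}.
\]

\emph{Step 1: the sets $I(x)$ cover the ball of radius $m/(3\rho R)$.} Let $|q|<m/(3\rho R)$. The maximum of $v(y)-q\cdot y$ over $B_{2\rho R}$ is at least $m-\rho R|q|>2\rho R|q|$. So it is attained at a site $x$ with $v(x)>0$, and then $q\in I(x)$.

\emph{Step 2: $I(x)$ is empty if $x$ is good.} The walk from $x$ has $\tau\ge n$. By Taylor's formula and $\LL\phi(x/R)\ge0$,
\begin{align*}
E^x_\omega v(X_n)-v(x)&\ge E^x_\omega w(X_n)-w(x)=E^x_\omega\psi(X_n)-\psi(x)\\
&\ge\frac n{2R^2}\tr\big(M_n(x)D^2\phi(x/R)\big)+\frac{\epsilon n}{R^2}-\frac{Cn^3}{R^3}\ \ge\ \frac{\epsilon n}{2R^2}-\frac{Cn^3}{R^3}.
\end{align*}
This is positive for large $R$. But any $q\in I(x)$ would give $E^x_\omega v(X_n)\le v(x)$, because $E^x_\omega X_n=x$.

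\emph{Step 3: $I(x)$ has diameter at most $32\ell(x)^3/R^2$.} Let $q,q'\in I(x)$, and let $\ell,Y$ be as in Lemma~\ref{lem:ell}. Since $\ell\le R^{1/10}$, we have $x+Y\in B_{2\rho R}$. Therefore
\[
v(x+Y)-v(x)\le\min(q\cdot Y,q'\cdot Y)=\tfrac12(q+q')\cdot Y-\tfrac12|(q-q')\cdot Y| .
\]
Taking expectations and using \eqref{eq:Y} and \eqref{eq:Lv},
\[
\frac{|q-q'|}{8\ell}\le v(x)-E^x_\omega v(X_{\sigma_\ell})\le\frac{E^x_\omega\sigma_\ell}{R^2}\le\frac{4\ell^2}{R^2}.
\]

Comparing volumes, the three steps give
\[
\Big(\frac m{3\rho R}\Big)^d\le\sum_{x\text{ bad}}\Big(\frac{32\ell(x)^3}{R^2}\Big)^d=\Big(\frac{32}R\Big)^dS .
\]
Hence $m\le96\rho S^{1/d}\le96\rho\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
By Lemma~\ref{lem:ell} and a union bound, $\max_{RU}\ell\le R^{1/10}$ w.o.p. On this event $S$ equals $S'$, the same sum restricted to sites with $\ell(x)\le R^{1/10}$. For large $R$, at most $CnR^{d-1}$ sites lie within distance $n+1$ of the boundary of $RU$. So, with $C$ independent of $n$,
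\[
ES'\le C\,E\big[\ell(0)^{3d};\ \|M_n(0)-\Sigma\|_1>\epsilon\big]+\frac{Cn}R\,E\big[\ell(0)^{3d}\big].
\]
By \eqref{eq:cov} and dominated convergence, we can fix $n$ so that the first term is at most $\epsilon^d/4$. Then $ES'\le\epsilon^d/2$ for large $R$.

Once $R^{1/10}\ge n$, the term of $S'$ indexed by $x$ depends only on the environment in $B_{R^{1/10}}(x)$, and is at most $R^{3d/10-d}$. So $S'$ depends on at most $CR^d$ sites, and changing one of them changes $S'$ by at most $CR^{4d/10-d}$. The bounded differences inequality gives $P(S'>\epsilon^d)\le\exp(-cR^{d/5})$.
\end{proof}

\begin{corollary}\label{cor:exit}
Let $g$ be continuous on $\partial B_\rho$, and let $h$ solve $\LL h=0$ in $B_\rho$ with boundary values $g$. Write $\tau=\tau_{B_{\rho R}}$. For every $\epsilon>0$, w.o.p.
\[
\big|E^x_\omega\,g(\rho X_\tau/|X_\tau|)-h(x/R)\big|\le\epsilon\qquad\text{for all sites }x\in B_{\rho R}.
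\]
\end{corollary}

\begin{proof}
Choose $t<1$ so that $\phi(y)=h(ty)$ is within $\epsilon/4$ of $h$ on $B_\rho$. Then $\LL\phi=0$ and $\|\phi\|<\infty$. By Theorem~\ref{thm:hom} for $\pm\phi$, w.o.p.\ $|E^x_\omega\phi(X_\tau/R)-\phi(x/R)|\le\epsilon/4$ for all $x$. Finally, $X_\tau/R$ is within $1/R$ of $\partial B_\rho$. So uniform continuity of $h$ gives $|h(X_\tau/R)-g(\rho X_\tau/|X_\tau|)|\le\epsilon/4$ for large $R$.
\end{proof}

\section{Percolation estimates}\label{sec:perc}

Using \eqref{eq:H}, fix once and for all an integer $K\ge20$ with $H(K/2)<10/9$.

\begin{definition}\label{def:eta}
For a site $x$ and an integer $r\ge1$, let $\eta(x,r)$ be the largest $\eta\in[0,1]$ such that
\[
\min_{B_r(x)}f\ge\eta\max_{B_r(x)}f
\]
for every non-negative $f$ that is $\omega$-harmonic on $B_{Kr}(x)$.
\end{definition}

Every such $f$ is a non-negative combination of the finitely many functions $y\mapsto P^y_\omega(X_\tau=z)$, where $\tau=\tau_{B_{Kr}(x)}$. It is therefore enough to test these. So $\eta(x,r)$ is a measurable function of the environment in $B_{Kr}(x)$, and its law does not depend on $x$. It is positive as soon as every such $f$ that is positive at one site of $B_r(x)$ is positive at all of them.

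This section is devoted to the following qualitative statement.

\begin{proposition}\label{prop:seed}
$P(\eta(0,r)>0)\to1$ as $r\to\infty$.
\end{proposition}

We say that $x$ \emph{leads to $y$ in $V$} if there is a nearest-neighbor path $x=x_0,\dots,x_j=y$, with $j\ge0$, such that $x_i\in V$ and $\omega(x_i,x_{i+1}-x_i)>0$ for all $i<j$. This event depends only on the environment in $V$. If $f\ge0$ and $L_\omega f=0$ on $V$, then
\begin{equation}\label{eq:back}
f(y)>0\text{ and $x$ leads to $y$ in $V$}\quad\Longrightarrow\quad f(x)>0 .
\end{equation}

For a site $b$ and an integer $k\ge1$, let $A(b,k)$ be the event that every site of $B_k(b)$ leads in $B_{2k}(b)$ to some site of $B_{k/2}(b)$.

\begin{lemma}\label{lem:reach}
The sum $\delta_j:=\sum_{k>j}P(A(0,k)^c)$ tends to zero faster than any power of $j$.
\end{lemma}

\begin{proof}
Let $U=B_2\setminus\overline{B_{1/3}}$ and $\phi(y)=e^{-a|y|^2}$. Then $\LL\phi=(4a^2\,y\cdot\Sigma y-2a\tr\Sigma)\phi$, which is non-negative on $U$ if $a$ is large. For $k\ge7$, the site $X_{\tau_{kU}}$ lies either in $B_{k/2}$ or outside $B_{3k/2}$. So if $A(0,k)$ fails, some site $x\in B_k\setminus B_{k/2}$ satisfies
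\[
E^x_\omega\phi(X_{\tau_{kU}}/k)\le e^{-9a/4},\qquad\phi(x/k)\ge e^{-a}.
\]
By Theorem~\ref{thm:hom}, this has probability at most $\exp(-ck^{1/10})$ for large $k$.
\end{proof}

The next lemma says that, with probability bounded below, a large ball drains into a prescribed site from one side. For a site $w$, a direction $e\in\{\pm e_i\}$ and an integer $k\ge1$, put
\[
\Pi_k=\Pi_k(w,e)=\{x\in\Z^d:\ |x-w|_\infty\le6k,\ (x-w)\cdot e\ge1\},\qquad b_k=w+4ke .
\]
Let $F_k(w,e)$ be the event that every site of $B_k(b_k)$ leads to $w$ in $\Pi_k$.

\begin{lemma}\label{lem:funnel}
There are $c_0>0$ and $k_0$ such that $P(F_L(w,e))\ge c_0$ for all $L\ge k_0$ and all $w,e$.
\end{lemma}

\begin{proof}
Fix $k_0\ge10$ with $\delta_{k_0}\le1/2$. For $k\ge10$, the sites of $B_{2k}(b_k)$ lie in $\Pi_k$, and $B_{k/2}(b_k)\subset B_{k-1}(b_{k-1})$. So if $A(b_k,k)$ occurs for all $k_0<k\le L$, then every site of $B_L(b_L)$ leads in $\Pi_L$ to a site of $\Pi_{k_0}$. Stop these paths when they first enter $\Pi_{k_0}$. It follows that the event
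\[
\{\text{every site of $B_L(b_L)$ leads in $\Pi_L\setminus\Pi_{k_0}$ to a site of $\Pi_{k_0}$}\}
\]
has probability at least $1/2$. This event is independent of the environment in $\Pi_{k_0}$.

Now fix a nearest-neighbor spanning tree of $\Pi_{k_0}\cup\{w\}$ rooted at $w$. Since $P(\omega(0,e')>0)\ge p$ for every direction $e'$, with probability at least $p^{|\Pi_{k_0}|}$ every site of $\Pi_{k_0}$ can step to its parent. The two events together imply $F_L(w,e)$, so $c_0=p^{|\Pi_{k_0}|}/2$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Let $r$ be large, and put $L=\lfloor\sqrt r\rfloor$ and $J=\lfloor r/(6L\sqrt d)\rfloor\ge c\sqrt r$.

\emph{Step 1: exploring backwards from a site.} Fix a site $z$, and let $\Lambda_j=\{y\in\Z^d:|y-z|_\infty\le6Lj\}$. We claim that the following holds with probability at least $1-(1-c_0)^J$:
\begin{itemize}
\item[$(*)$] if some site outside $\Lambda_J$ leads to $z$ in $\Z^d$, then there is a site $b\in\Lambda_J$ such that every site of $B_L(b)$ leads to $z$ in $\Lambda_J$.
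\end{itemize}
For $0\le j<J$, look for a site $w$ with $|w-z|_\infty=6Lj$ that leads to $z$ in $\Lambda_j$. If there is one, let $w_j$ be the lexicographically first, and choose by a fixed rule a direction $e^{(j)}$ with $(w_j-z)\cdot e^{(j)}=6Lj$. These choices depend only on the environment in $\Lambda_j$, whereas
\[
\Pi_L(w_j,e^{(j)})\subset\Lambda_{j+1}\setminus\Lambda_j .
\]
Say that stage $j$ \emph{fails} if $w_j$ exists and $F_L(w_j,e^{(j)})$ does not occur. This event is determined by the environment in $\Lambda_{j+1}$. By Lemma~\ref{lem:funnel}, its conditional probability given the environment in $\Lambda_j$ is at most $1-c_0$. So all $J$ stages fail with probability at most $(1-c_0)^J$.

If a site outside $\Lambda_J$ leads to $z$, then every $w_j$ exists, as one sees by considering the last entrance of the path into $\Lambda_j$. A stage that does not fail then provides the ball in $(*)$. This proves the claim.

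\emph{Step 2: spreading positivity.} Consider the event that $(*)$ holds for all sites $z\in B_{3r}$, and that $A(b,k)$ holds for all sites $b\in B_{4r}$ and all $k>L$. Its probability is at least $1-Cr^d((1-c_0)^J+\delta_L)$, which tends to one. We show that $\eta(0,r)>0$ on this event.

Let $f\ge0$ be $\omega$-harmonic on $B_{Kr}$, with $f(x)>0$ for some $x\in B_r$. Since $f(x)=E^x_\omega f(X_{\tau_{B_{3r}}})$, the site $x$ leads to a site $z$ with $3r-1\le|z|<3r$ and $f(z)>0$. The cube $\Lambda_J$ around $z$ lies within distance $r$ of $z$. So it is contained in $B_{4r}$ and does not contain $x$. By $(*)$ and \eqref{eq:back}, $f>0$ on $B_L(b)$ for some site $b\in B_{4r}$.

For $L<k\le5r$ we have $B_{k/2}(b)\subset B_{k-1}(b)$ and $B_{2k}(b)\subset B_{14r}$. So $A(b,k)$ and \eqref{eq:back} extend the positivity of $f$ from $B_{k-1}(b)$ to $B_k(b)$. Hence $f>0$ on $B_{5r}(b)$, which contains $B_r$.
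\end{proof}

\section{Renormalization of the Harnack constant}\label{sec:ren}

We now turn Proposition~\ref{prop:seed} into a quantitative bound.

\begin{proposition}\label{prop:ren}
There is an integer $r_0\ge1$ such that, with $r_n=K^nr_0$,
\[
P\big(\eta(0,r_n)<1/2\big)\le\exp\big(-(5/4)^n\big)\qquad\text{for all large }n .
\]
\end{proposition}

\subsection{Two ways to transfer the inequality}
The first lemma gains in the constant. The second gains in the scale.

\begin{lemma}\label{lem:concentric}
Suppose that $\eta(x,K^jr)\ge\eta$ for $0\le j<m$. Then every non-negative $f$ that is $\omega$-harmonic on $B_{K^mr}(x)$ satisfies
\[
\min_{B_r(x)}f\ge\big(1-(1-\eta)^m\big)\max_{B_r(x)}f .
\]
\end{lemma}

\begin{proof}
Let $a_j=\min_{B_{K^jr}(x)}f$ and $b=\max_{B_r(x)}f$. The function $f-a_{j+1}$ is non-negative and $\omega$-harmonic on $B_{K^{j+1}r}(x)$. Hence $a_j-a_{j+1}\ge\eta(b-a_{j+1})$, that is, $b-a_j\le(1-\eta)(b-a_{j+1})$. Iterating and using $a_m\ge0$ gives $b-a_0\le(1-\eta)^mb$.
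\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\rho>1$, $s>0$ and $0<\kappa<1/H(\rho)$. There are an integer $N$ and, for each $R$, deterministic sites $z_1,\dots,z_N$ within distance $\sqrt d$ of $\partial B_{\rho R}$, such that w.o.p.\ the following holds for all $\eta\in[0,1]$ and all non-negative $f$ that are $\omega$-harmonic on $B_{\rho R}$. With $D_j=B_{\rho R}\cap B_{sR}(z_j)$,
\[
\min_{D_j}f\ge\eta\max_{D_j}f\ \text{ for all }j\qquad\Longrightarrow\qquad\min_{B_R}f\ge\kappa\eta\max_{B_R}f .
\]
\end{lemma}

\begin{proof}
Choose a continuous partition of unity $g_1,\dots,g_N$ on $\partial B_\rho$, where each $g_j$ is not identically zero and is supported within distance $s/2$ of a point $\zeta_j\in\partial B_\rho$. Let $z_j$ be a site nearest to $R\zeta_j$. Put $\tau=\tau_{B_{\rho R}}$ and $G_j=g_j(\rho X_\tau/|X_\tau|)$. Then $\sum_jG_j=1$. For large $R$, $G_j>0$ implies $X_\tau\in D_j$.

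Let $h_j$ solve $\LL h_j=0$ in $B_\rho$ with boundary values $g_j$. On $B_1$, the function $h_j$ is bounded away from zero and satisfies $\inf h_j\ge H(\rho)^{-1}\sup h_j$. Since $\kappa<1/H(\rho)$, Corollary~\ref{cor:exit} with a small enough $\epsilon$ shows that w.o.p.
\[
E^y_\omega G_j\ge\kappa\,E^x_\omega G_j\qquad\text{for all $j$ and all sites }x,y\in B_R .
\]
This event involves neither $f$ nor $\eta$. On it, for all sites $x,y\in B_R$,
\[
f(y)=\sum_jE^y_\omega[G_jf(X_\tau)]\ge\sum_jE^y_\omega[G_j]\min_{D_j}f\ge\kappa\eta\sum_jE^x_\omega[G_j]\max_{D_j}f\ge\kappa\eta f(x).\qedhere
\]
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Proposition~\ref{prop:ren}]
We will choose $r_0$ large, and then $\eta_0\in(0,1/2]$ small. Set
\[
\eta_n=\min\{1/2,\ (11/10)^n\eta_0\},\qquad q_n=P\big(\eta(0,r_n)<\eta_n\big).
\]
Since $\eta_n\le1/2$,
\begin{equation}\label{eq:gain}
\tfrac9{10}\big(1-(1-\eta_n)^2\big)\ge\tfrac{27}{20}\eta_n\ge\eta_{n+2}.
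\end{equation}

Let $R=r_{n+2}$. Apply Lemma~\ref{lem:sphere} with $\kappa=9/10$ and $s=K^{-2}$, so that $sR=r_n$, for each of the two radii $\rho=K/2$ and $\rho=K/2+3$. This is allowed by the choice of $K$. Let $N$ be the larger of the two resulting integers. Call the radius $\rho$ \emph{usable} if each of its sites $z_j$ satisfies
\[
\eta(z_j,r_n)\ge\eta_n\quad\text{and}\quad\eta(z_j,r_{n+1})\ge\eta_{n+1}.
\]
A given radius is unusable with probability at most $N(q_n+q_{n+1})$. This event depends only on the environment in the balls $B_R(z_j)$, which lie in the shell
\[
\big\{y:\ \big||y|-\rho R\big|<R+\sqrt d\big\}.
\]
If $r_0\ge2\sqrt d$, the two shells are disjoint and contained in $B_{KR}$. In particular, the two events are independent.

Suppose that one radius is usable and that the conclusion of Lemma~\ref{lem:sphere} holds for it. Let $f\ge0$ be $\omega$-harmonic on $B_{KR}$. By Lemma~\ref{lem:concentric} with $m=2$, the hypothesis of Lemma~\ref{lem:sphere} holds with $\eta=1-(1-\eta_n)^2$. By \eqref{eq:gain}, $\min_{B_R}f\ge\eta_{n+2}\max_{B_R}f$. Thus $\eta(0,r_{n+2})\ge\eta_{n+2}$. We have shown that, if $r_0$ is large, then for all $n\ge0$
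\begin{equation}\label{eq:rec}
q_{n+2}\le N^2(q_n+q_{n+1})^2+\exp\big(-c\,r_{n+2}^{1/10}\big),
\end{equation}
where $N$ and $c$ depend on neither $r_0$ nor $\eta_0$.

Let $t_n=(8N^2)^{-1}\exp(-(5/4)^n)$. Since $K^{1/10}>5/4$, we have $r_n^{1/10}\ge r_0^{1/10}(5/4)^n$. So for all large $r_0$,
\[
\exp(-c\,r_n^{1/10})\le t_n/2\qquad\text{for all }n\ge0 .
\]
By Proposition~\ref{prop:seed}, we can fix such an $r_0$ for which also $P(\eta(0,r_j)=0)<t_j$ for $j=0,1$. Then we can fix $\eta_0>0$ so small that $q_0\le t_0$ and $q_1\le t_1$.

If $q_n\le t_n$ and $q_{n+1}\le t_{n+1}$, then \eqref{eq:rec} and $(5/4)^2<2$ give
\[
q_{n+2}\le4N^2t_n^2+\frac{t_{n+2}}2=\frac{\exp(-2(5/4)^n)}{16N^2}+\frac{t_{n+2}}2\le t_{n+2}.
\]
So $q_n\le t_n$ for all $n$. Since $\eta_n=1/2$ for large $n$, the proposition follows.
\end{proof}

\section{Proof of the Harnack inequality}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
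By \eqref{eq:H}, we can choose $\rho\in(1,2)$, $\kappa<1/H(\rho)$ and an integer $m\ge1$ such that
\[
\kappa(1-2^{-m})\ge\frac1{(1+\epsilon)H(2)} .
\]
Put $\theta=(2-\rho)/2$, $s=\theta K^{-m-1}$ and $\beta=\log(5/4)/\log K<1/10$.

For a large integer $k$, define $n$ by $r_{n+m}\le\theta k<r_{n+m+1}$. Then $r_n>sk$. Let $z_1,\dots,z_N$ be the sites given by Lemma~\ref{lem:sphere} for $\rho,s,\kappa$ and $R=k$. Let $\mathcal G_k$ be the intersection of the event of that lemma with the event
\[
\{\eta(z_j,r_i)\ge1/2\text{ for all }j\le N\text{ and }n\le i<n+m\}.
\]
We have $(5/4)^n=(r_n/r_0)^\beta\ge(sk/r_0)^\beta$. So Proposition~\ref{prop:ren} gives $\gamma>0$ and $k_1$ such that
\begin{equation}\label{eq:Gk}
P(\mathcal G_k^c)\le\exp(-2\gamma k^\beta)\qquad\text{for all }k\ge k_1 .
\end{equation}
Since $\rho+\theta<2$, we may enlarge $k_1$ so that $B_{\rho k}$ and all the balls $B_{r_{n+m}}(z_j)$ lie in $B_{2k-2}$ for $k\ge k_1$.

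Suppose that $\mathcal G_k$ occurs, and let $f\ge0$ be $\omega$-harmonic on $B_{2k-2}$. Lemma~\ref{lem:concentric} gives $\min f\ge(1-2^{-m})\max f$ on each ball $B_{r_n}(z_j)$, and this ball contains $B_{sk}(z_j)$. Lemma~\ref{lem:sphere} now yields
\begin{equation}\label{eq:end}
\max_{B_k}f\le(1+\epsilon)H(2)\min_{B_k}f .
\end{equation}

Let $R_0$ be the supremum of $k_1$ and of all $k\ge k_1$ for which $\mathcal G_k$ fails. By \eqref{eq:Gk}, for all large $M$,
\[
P(R_0>M)\le\sum_{k>M}\exp(-2\gamma k^\beta)<\exp(-\gamma M^\beta).
\]
In particular $R_0$ is almost surely finite. Finally, let $R>R_0$ be real and put $k=\lceil R\rceil$. Then $\mathcal G_k$ occurs, $B_R\subset B_k$ and $B_{2k-2}\subset B_{2R}$. So \eqref{eq:end} gives the required inequality.
\end{proof}

\end{document}
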